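\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\pf}{\noindent{\bf Proof\,:}\quad}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1\,:}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\sc The affine relaxations of coset systems\\ over arbitrary finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{abstract}
\noindent A coset system over a finite group $G$ prescribes, for certain tuples of
unknowns, a coset in a direct power of $G$. We determine the groups for which the
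solvability of such systems is decided by their affine integer relaxations. For
systems of bounded arity, a relaxation of bounded level suffices if and only if $G$
is nilpotent. The basic relaxation suffices for all systems if and only if $G$ is
nilpotent and, for each prime $p$, some word in $p$ variables with exponent sums $1$
is cyclically invariant on the Sylow $p$-subgroup. Both statements remain true when
the affine relaxation is combined with linear programming.
\end{abstract}

\noindent Mathematics subject classification: 20D15 (Primary), 68Q25, 20F10 (Secondary).

\section{Introduction}

One of the basic questions about constraint satisfaction is how much of it can be
reduced to linear algebra over the integers. A natural test case is given by the
{\em coset systems} over a finite group $G$. Here the unknowns range over $G$, and
each constraint requires a tuple of unknowns to lie in a coset of a subgroup of a
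direct power of $G$. Feder and Vardi \cite{FV} observed that such systems can be
solved in polynomial time by group-theoretical algorithms. The {\em affine
relaxation} uses no group theory: it replaces the value of each unknown by a formal
integer combination of values, of total weight $1$, and solves the resulting linear
equations. It has a basic form, called AIP \cite{BBKO}, and a form of level $k$ which
treats $k$ unknowns at a time. Combined with linear programming or with local
consistency it gives the algorithms BLP+AIP of Brakensiek, Guruswami, Wrochna and
\v{Z}ivn\'y \cite{BGWZ}, their hierarchy BA$^k$ (see also \cite{CZ}), and the
$\Z$-affine $k$-consistency of Dalmau and Opr\v{s}al \cite{DO}.

All these tests are correct for abelian groups. Berkholz and Grohe \cite{BG}
constructed non-abelian coset systems which defeat the affine relaxation of any given
level. Lichter and Pago \cite{LP} extended this to the combined algorithms, for the
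symmetric group $S_{18}$. They also proved that the basic relaxation is correct for
groups of odd order and nilpotency class $2$. For the dihedral group of order $8$,
Zhuk \cite{Zh} showed that BLP+AIP fails, while Barto, Hadek and Zhuk \cite{BHZ}
showed that a higher level succeeds. These results leave the problem of finding the
exact class of groups over which the relaxations are correct.

In the first part of this paper we solve this problem for the relaxations of higher
level: the groups in question are precisely the {\em nilpotent} ones. So all levels
fail already for $S_3$, and some level succeeds for every finite $p$-group.

The second part treats the basic relaxation. We show that it is correct exactly when
$G$ has symmetric words in any number of variables. For a $p$-group we reduce this
infinite family of conditions to a single one, the existence of a {\em cyclic} word
in $p$ variables. It follows that the basic relaxation is correct for all $p$-groups
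of class less than $p$, and that for every prime $p$ it fails for some $p$-group of
class $p$. For metabelian $p$-groups, and for $p\le 3$, the criterion is equivalent
to the class being less than $p$. For $p\ge 5$ it is not, and we have no description
of it in terms of the usual invariants of a group.

The positive results of both parts use the nilpotency of the augmentation ideal of a
modular group algebra, which turns products in a $p$-group into polynomials of
bounded degree. Such polynomial representations are familiar from the work of
Barrington, Straubing and Th\'erien \cite{BST}. Apart from this the two methods are
different. In section 2 a solution is built step by step along a central series. In
section 3 it is obtained at once, as a mean of the formal values of each unknown.

\section{The relaxations of higher level}

Let $G$ be a finite group. A {\em coset system} over $G$ consists of a finite set $V$
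of variables and of finitely many {\em constraints} $(X,C)$, where $X\subset V$ and
$C$ is a coset of a subgroup of $G^X$. Its {\em arity} is the largest of the numbers
$|X|$. A {\em solution} is an element $x\in G^V$ with $x|_X\in C$ for all
constraints. For $Y\subset V$ let $\Sol(Y)$ be the set of elements of $G^Y$ which
satisfy all constraints with $X\subset Y$.

A {\em weight} on a finite set is a function to $\Q$ whose values sum to $1$. Weights
are pushed forward along maps by summing over the fibres.

\begin{defi}\label{level}\quad Let $k$ be at least the arity of the system. A
{\bf relaxed solution of level $k$} is a family of weights $\mu_Y$ on $\Sol(Y)$, for
$|Y|\le k$, which is compatible with all restriction maps. It is {\bf integral} if
all its values are integers. It is {\bf strong} if it is integral and its support is
contained in the support of a non-negative relaxed solution of level $k$.
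\end{defi}

Up to the conventions on numbering the levels, the affine hierarchy accepts a system
if it has an integral relaxed solution, and BA$^k$ accepts it if it has a strong one.
The $\Z$-affine $k$-consistency test lies between the two, because the support of a
non-negative relaxed solution is a $k$-consistent family. So the following theorem
covers all three.

\begin{thm}\label{main1}\quad For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is nilpotent.
\item[(ii)] For every $r$ there is $k\ge r$ such that every coset system over $G$ of
arity at most $r$ with an integral relaxed solution of level $k$ has a solution.
\item[(iii)] There is $k\ge3$ such that every coset system over $G$ of arity at most
$3$ with a strong relaxed solution of level $k$ has a solution.
\end{itemize}
If $|G|$ is a product of $m\ge1$ primes one may take $k=(r|G|)^m$ in (ii).
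\end{thm}

We begin with a reduction which is also used in section 3. If $G$ is nilpotent then
every subgroup of $G^X$ is the direct product of its Sylow subgroups. So a system
over $G$ has a solution if and only if its projections to the Sylow subgroups of $G$
have solutions. An integral relaxed solution pushes forward to each of these
projections. For the implication (i)$\Rightarrow$(ii) it therefore suffices to
consider $p$-groups.

So let $|G|=p^m>1$, and fix a coset system over $G$. We use the following spaces of
functions $G^V\to\F_p$.
\begin{itemize}
\item $R_d$ is spanned by the functions which depend on at most $d$ variables.
\item $J_d$ is spanned by the functions which, for some $Y$ with $|Y|\le d$, depend
only on $x|_Y$ and vanish when $x|_Y\in\Sol(Y)$.
\end{itemize}
Since restriction maps $\Sol(Y\cup Y')$ into $\Sol(Y)$, we have
\begin{equation}\label{mult}
J_d\subset R_d\,,\qquad R_dR_e\subset R_{d+e}\,,\qquad J_dR_e\subset J_{d+e}\,.
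\end{equation}
The statement to be proved is a Nullstellensatz whose degree bound does not depend on
the number of variables.

\begin{prop}\label{null}\quad Let $|G|=p^m>1$. If a coset system over $G$ of arity at
most $r$ has no solution, then $1\in J_k$ for $k=(r|G|)^m$.
\end{prop}

For $D\ge1$ call a map $\rho\colon G^V\to G^V$ a {\em $D$-map} if
\[ f\circ\rho\in R_D\quad\mbox{and}\quad f-f\circ\rho\in J_D
\qquad\mbox{for all } f\in R_1 . \]
The identity is a $1$-map. The space $R_d$ is spanned by the products
$f_1\cdots f_d$ with $f_i\in R_1$. Replacing the factors by $f_i\circ\rho$ one at a
time and using (\ref{mult}), we obtain for every $D$-map $\rho$
\begin{equation}\label{subst}
f-f\circ\rho\in J_{dD}\qquad\mbox{for all } f\in R_d\,.
\end{equation}
In the next lemma an element of $\F_p$ which occurs as an exponent stands for its
representative in $\{0,\ldots,p-1\}$. The important point is that the bound is
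independent of $n$.

\begin{lem}\label{corr}\quad Let $\rho$ be a $D$-map, let $h_1,\ldots,h_n\in G^V$,
and let $c_1,\ldots,c_n\in J_e$ with $e\ge D$. Then
\[ \rho'(x)=\rho(x)\,h_1^{c_1(x)}\cdots h_n^{c_n(x)} \]
defines a $|G|e$-map.
\end{lem}

\pf The augmentation ideal $I$ of $\F_p[G]$ satisfies $I^{|G|}=0$. For $h\in G$ and
$0\le c<p$ we have $h^c=\sum_{a<p}\binom ca(h-1)^a$. For $0<a<p$ the coefficient
$\binom ca$ is a polynomial in $c$ over $\F_p$, of degree $a$ and without constant
term. Hence for $v\in V$
\[ h_{1,v}^{c_1}\cdots h_{n,v}^{c_n}=1+Q_v(c_1,\ldots,c_n)\,, \]
where $Q_v$ is a polynomial with coefficients in $\F_p[G]$, of degree less than $|G|$
and without constant term. Let $f\colon G\to\F_p$ be any function, extended linearly
to $\F_p[G]$, and let $\delta_g$ be the characteristic function of $g\in G$. Then
\[ f(\rho'(x)_v)-f(\rho(x)_v)=\sum_{g\in G}\delta_g(\rho(x)_v)\;
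f\bigl(g\,Q_v(c_1(x),\ldots,c_n(x))\bigr)\,. \]
In each summand the first factor lies in $R_D$ and the second in $J_{(|G|-1)e}$. So
the sum lies in $J_{|G|e}$, and both conditions on $\rho'$ follow. \eop

\pfof{proposition \ref{null}} Suppose that $1\notin J_k$. Choose a central series
$G=G_0\supset G_1\supset\cdots\supset G_m=1$ with factors of order $p$, and put
\[ S_i=\{x\in G^V \mid x|_X\in C\,G_i^X\mbox{ for all constraints }(X,C)\}\,. \]
We show by induction that there is an $(r|G|)^i$-map with values in $S_i$. For $i=m$
this implies that the system has a solution. For $i=0$ take the identity.

Let $\rho$ be a $D$-map with values in $S_{i-1}$, where $D=(r|G|)^{i-1}$. Write each
constraint as $C=g_CK_C$ with a subgroup $K_C\subset G^X$. The set $S_{i-1}$ is not
empty, so it is a left coset of the group
\[ H=\{h\in G^V\mid h|_X\in K_CG_{i-1}^X\mbox{ for all }(X,C)\}\,. \]
As $G_{i-1}/G_i$ is central in $G/G_i$, the subgroup $K_CG_i^X$ is normal in
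$K_CG_{i-1}^X$, and the quotient $W_C$ is elementary abelian. Let $W=\bigoplus W_C$,
written additively. Define $\chi\colon S_{i-1}\to W$ by taking the classes of the
elements $g_C^{-1}x|_X$, and a homomorphism $\lambda\colon H\to W$ by taking the
classes of the elements $h|_X$. Then
\[ \chi(xh)=\chi(x)+\lambda(h)\,,\qquad S_i=\chi^{-1}(0)\,. \]

A linear form on $W_C$ gives a function on $CG_{i-1}^X$ which vanishes on $C$.
Extended by zero to $G^X$ it becomes an element of $J_r$. So (\ref{subst}) shows that
\begin{equation}\label{forms}
\varphi\circ\chi\circ\rho\in J_{rD}\qquad\mbox{for every linear form $\varphi$ on $W$.}
\end{equation}
The image of $\chi$ is a coset of $\lambda(H)$. If it did not contain $0$, some
linear form would be identically $1$ on it, and (\ref{forms}) would give
$1\in J_{rD}\subset J_k$. Thus the image of $\chi$ is $\lambda(H)$. Choose
$h_1,\ldots,h_n\in H$ such that the $\lambda(h_j)$ form a basis of $\lambda(H)$, and
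write
\[ -\chi(\rho(x))=\sum_j c_j(x)\,\lambda(h_j)\,. \]
By (\ref{forms}) all $c_j$ lie in $J_{rD}$. The map $\rho'$ of lemma \ref{corr} is
then an $r|G|D$-map with values in $S_{i-1}$, and $\chi\circ\rho'=0$. So it takes its
values in $S_i$. \eop

For the converse we need systems of flow equations which are locally solvable. The
following lemma is a standard property of Tseitin's equations \cite{Ts}; we include a
proof in order to control the denominators. For an oriented graph and a function $a$
from its edges to an abelian group, $(\partial a)(v)$ denotes the sum of $a$ over the
edges entering the vertex $v$ minus the sum over the edges leaving it. Note that
$\sum_v(\partial a)(v)=0$.

\begin{lem}\label{flow}\quad For every $k\ge3$ there is a finite connected oriented
graph $\Gamma$ with all degrees at most $3$, and a vertex $v_0$ of degree $2$, with
the following property. For every finite abelian group $B$ and every $\beta\in B$ the
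system
\[ (\partial a)(v_0)=\beta\,,\qquad(\partial a)(v)=0\quad(v\ne v_0) \]
has a non-negative relaxed solution of level $k$ with values in $\Z[1/|B|]$.
\end{lem}

\pf Take the complete graph on $2k+2$ vertices and replace each vertex by a path with
$2k+1$ vertices, one for each incident edge. Orient the edges arbitrarily, and let
$v_0$ be an end of one of the paths.

Let $Y$ be a set of at most $k$ edges. At least $k+2$ of the paths contain no edge of
$Y$. A complete graph on at least $k+2$ vertices stays connected when $k$ edges are
removed, so all these paths lie in one component $\Gamma_Y$ of $\Gamma-Y$. If
$Y\subset Y'$ and $|Y'|\le k$ then $\Gamma_{Y'}\subset\Gamma_Y$.

Choose a vertex $w$ of $\Gamma_Y$, and consider the functions $a$ with
$\partial a=(\delta_{v_0}-\delta_w)\beta$. As $\Gamma$ is connected, their number is
a power of $|B|$. Let $\mu_Y$ be the image in $B^Y$ of the uniform distribution on
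them. It does not depend on $w$, since one can add a flow along a path in $\Gamma_Y$
without changing $a|_Y$. Choosing $w$ in $\Gamma_{Y'}$ shows that $\mu_{Y'}$
restricts to $\mu_Y$. Finally, a vertex all of whose edges belong to $Y$ is not in
$\Gamma_Y$, so it differs from $w$ and its equation holds on the support of $\mu_Y$.
\eop

We shall combine two relaxed solutions with coprime denominators. This idea is due to
Berkholz and Grohe \cite{BG} and is also the basis of \cite{LP}. What we add is a way
of coupling the two underlying systems inside any non-nilpotent group.

\medskip
\pfof{theorem \ref{main1}} (i)$\Rightarrow$(ii). We may assume that $|G|=p^m>1$. Let
$(\mu_Y)$ be an integral relaxed solution of level $k=(r|G|)^m$. Let $U$ be a
complement of the constants in the space of functions $G\to\F_p$. Then
$R_k=\bigoplus_{|Y|\le k}U^{\otimes Y}$. Define a linear form $E$ on $R_k$ by summing
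the elements of $U^{\otimes Y}$ against $\mu_Y$. By compatibility of the weights, $E$
is given by summation against $\mu_Y$ on {\em all} functions of $x|_Y$. Hence
$E(1)=1$ and $E(J_k)=0$. By proposition \ref{null} the system has a solution.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that $G$ is not nilpotent. By Schmidt's description of
the minimal non-nilpotent groups \cite[III.5.2]{Hu}, some subgroup $S$ of $G$ has a
quotient
\begin{equation}\label{schmidt}
A=\F\rtimes\langle\zeta\rangle\,,\qquad(a,t)(a',t')=(a+ta',tt')\,,
\end{equation}
where $\F$ is a finite field of characteristic $p$ and $\zeta\in\F^\times$ has prime
order $\ell\ne p$. Given $k\ge3$, take $\Gamma$ and $v_0$ as in lemma \ref{flow}, and
fix an edge $e_0$. For each edge $e$ introduce two variables over $A$, written
\[ x_e=(a_e,t_e)\,,\qquad y_e=(b_e,\zeta^{u_e})\quad\mbox{with }u_e\in\Z/\ell\,. \]
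Put $\epsilon_{v_0}=1$ and $\epsilon_v=0$ for $v\ne v_0$. For each vertex $v$ impose
two constraints:
\begin{itemize}
\item[$(1_v)$] the $t_e$ for the edges $e$ at $v$ have a common value $t$, and
$(\partial a)(v)=\epsilon_v(t-\zeta)$;
\item[$(2_v)$] $\zeta^{(\partial u)(v)}=t_{e_0}^{\,\epsilon_v}$.
\end{itemize}
Each of them involves at most three variables. Condition $(2_v)$ defines a subgroup.
If $t-\zeta$ is replaced by $t-1$ then $(1_v)$ defines a subgroup too, because
$(t-1)+t(t'-1)=tt'-1$. Multiplying one variable on the left by a suitable element
$(a,1)$ shows that $(1_v)$ itself defines a coset of this subgroup.

The system has no solution. Indeed, all $t_e$ would have the same value $t$, as
$\Gamma$ is connected. The product of the equations $(2_v)$ gives $t=1$, while the
sum of the equations $(1_v)$ gives $t=\zeta$.

There are, however, two non-negative relaxed solutions of level $k$. For the first,
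$\mu'$, put $t_e=1$ and $y_e=(0,1)$ for all $e$, and distribute the $a_e$ according
to lemma \ref{flow} with $B=\F$ and $\beta=1-\zeta$. For the second, $\mu''$, put
$x_e=(0,\zeta)$ and $b_e=0$ for all $e$, and distribute the $u_e$ according to lemma
\ref{flow} with $B=\Z/\ell$ and $\beta=1$. For large $N$ both $p^N\mu'$ and
$\ell^N\mu''$ have integer values. Choose $i,j\in\Z$ with $ip^N+j\ell^N=1$. Then
\[ ip^N\mu'+j\ell^N\mu'' \]
is an integral relaxed solution. Its support is contained in that of
$\frac12(\mu'+\mu'')$, so it is strong.

Finally replace each coset by its preimage in the corresponding power of $S$. This
gives a coset system over $G$ of arity at most $3$ without solution. The relaxed
solutions are carried over to it by any set-theoretical section $A\to S$. Thus (iii)
fails. \eop

\section{The basic relaxation}

We now keep only the weights attached to single variables and to single constraints.
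No bound on the arity is imposed in this section.

\begin{defi}\label{basic}\quad A {\bf basic relaxed solution} of a coset system
consists of a weight $\mu_v$ on $G$ for each variable $v$ and a weight $\mu_C$ on $C$
for each constraint $(X,C)$, such that $\mu_C$ projects to $\mu_v$ for all $v\in X$.
It is {\bf integral} if all its values are integers. It is {\bf strong} if moreover
its support is contained in that of a non-negative basic relaxed solution.
\end{defi}

The algorithm AIP accepts a system if it has an integral basic relaxed solution, and
BLP+AIP accepts it if it has a strong one.

By a {\em sum word} we mean an element $w(x_1,\ldots,x_n)$ of a free group in which
each $x_i$ has exponent sum $1$. We call it {\em symmetric on $G$}, or {\em cyclic on
$G$}, if the induced map $G^n\to G$ is invariant under all permutations, or under the
cyclic permutations, of its arguments. Both properties are laws, so they pass to
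subgroups, quotients and direct powers.

\begin{thm}\label{main2}\quad For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] Every coset system over $G$ with an integral basic relaxed solution has a
solution.
\item[(ii)] Every coset system over $G$ with a strong basic relaxed solution has a
solution.
\item[(iii)] For every $n$ there is a sum word in $n$ variables which is symmetric on
$G$.
\item[(iv)] $G$ is nilpotent, and for each prime $p$ there is a sum word in $p$
variables which is cyclic on the Sylow $p$-subgroup of $G$.
\end{itemize}
\end{thm}

Condition (iv) can be checked by a finite computation, as there are only finitely
many word maps in $p$ variables. In several cases it can be made explicit.

\begin{cor}\label{expl}\quad Let $G$ be a finite $p$-group.
\begin{itemize}
\item[(1)] The conditions of theorem \ref{main2} hold if every $3$-generator subgroup
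of $G$ has class less than $p$.
\item[(2)] If they hold then $G/G''$ has class less than $p$.
\item[(3)] If $G$ is metabelian, or if $p\le3$, they hold if and only if $G$ has
class less than $p$.
\end{itemize}
\end{cor}

For groups of class $2$, part (1) is the result of Lichter and Pago \cite{LP} quoted
in the introduction. The following examples show that in class $p$ both kinds of
behaviour occur.

\begin{exa}\quad\rm (a) The wreath product $C_p\wr C_p$ is metabelian of class $p$.
So AIP and BLP+AIP fail for it, although a higher level succeeds in each arity by
theorem \ref{main1}. In particular they fail for a nilpotent group of odd order $81$.

(b) Let $p\ge5$, and let $\Phi$ be the free nilpotent group of class $p$ and rank
$p$. Let $N\subset\gamma_p(\Phi)$ be generated by the groups $\gamma_p(U)$, where $U$
runs through the $3$-generator subgroups. The constituents of the
${\rm GL}_p(\Q)$-module $N\otimes\Q$ belong to partitions with at most three parts.
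By Klyachko's theorem \cite{Kl}, the Lie power $\gamma_p(\Phi)\otimes\Q$ contains the
constituent for $(2,1^{p-2})$, which has $p-1\ge4$ parts. So the quotient of $\Phi$
by the isolator of $N$ is torsion-free of class $p$. It is residually a finite
$p$-group \cite{Gr}, and hence has a finite $p$-quotient of class $p$. This quotient
satisfies the hypothesis of corollary \ref{expl}(1). \eop
\end{exa}

The proof of theorem \ref{main2} rests on three lemmas. The first one defines a mean
by an implicit equation, in the manner of the Riemannian centre of mass \cite{Ka}.

\begin{lem}\label{mean}\quad Let $P$ be a finite $p$-subgroup of some group, let
$T=tP$ be a coset, and let $s$ be a sum word in $n$ variables with $p\nmid n$. For
$t_1,\ldots,t_n\in T$ there is a unique $b\in T$ with
\[ s(b^{-1}t_1,\ldots,b^{-1}t_n)=1\,. \]
\end{lem}

\pf Write $t_i=ta_i$ and $b=ty$. It suffices to show that the map
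$y\mapsto s(y^{-1}a_1,\ldots,y^{-1}a_n)$ from $P$ to itself is injective. If $y$ and
$y'$ have the same image then, by induction on $|P|$, we have $y'=yz$ with $z$
central in $P$. The two images differ by the factor $z^{-n}$, so $z=1$. \eop

\begin{lem}\label{sym}\quad Let $G$ be a finite $p$-group on which some sum word
$\sigma$ in $p$ variables is cyclic. Then for every $n$ some sum word in $n$
variables is symmetric on $G$.
\end{lem}

\pf We use induction on $|G|$, the abelian case being clear. Let $F$ be free on
$x_1,\ldots,x_n$, and let $E$ be the quotient of $F$ by those laws of $G$ which lie
in $F'$. Evaluation of words embeds $E'$ into a finite direct power of $G'$. The
symmetric group $S_n$ acts on $E$ by automorphisms and preserves the coset
$T=x_1\cdots x_nE'$, which is the image of the set of sum words. We have to find a
fixed point in $T$.

Put $\sigma_0(x)=x$. Define a sum word $\sigma_{i+1}$ in $p^{i+1}$ variables by
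substituting $p$ copies of $\sigma_i$, in disjoint sets of variables, into $\sigma$.
The map induced by $\sigma_i$ on $G$ is invariant under the $i$-fold wreath product
$C_p\wr\cdots\wr C_p$. Divide $x_1,\ldots,x_n$ into blocks whose sizes are powers of
$p$, according to the $p$-adic expansion of $n$. Apply the appropriate $\sigma_i$ to
each block and multiply the results in any order. This gives an element $t\in T$
which is fixed by a Sylow $p$-subgroup $\Pi$ of $S_n$.

Let $\pi_1,\ldots,\pi_m$ represent the left cosets of $\Pi$, so that $p\nmid m$. By
induction there is a sum word $s$ in $m$ variables which is symmetric on $G'$, and
therefore on $E'$. By lemma \ref{mean} there is a unique $b\in T$ with
\[ s\bigl(b^{-1}\pi_1(t),\ldots,b^{-1}\pi_m(t)\bigr)=1\,. \]
Every $\pi\in S_n$ permutes the family of the $\pi_i(t)$. As $s$ is symmetric on
$E'$, the element $\pi(b)$ satisfies the same equation. Hence $\pi(b)=b$. \eop

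\begin{lem}\label{period}\quad Let $G$ be a $p$-group of order $M$, and let $s$ be a
sum word in $N$ variables which is symmetric on $G$. Then $s(g_1,\ldots,g_N)$ depends
only on the residues modulo $M$ of the multiplicities with which the elements of $G$
occur among the $g_i$.
\end{lem}

\pf It suffices to show that the value does not change when $M$ entries equal to $y$
are all replaced by $y'$. Fix the other entries. For $\varepsilon\in\{0,1\}^M$ let
$f(\varepsilon)\in\F_p[G]$ be the value of $s$ when the $i$-th of the $M$ entries is
$y+\varepsilon_i(y'-y)$. The inverse of this entry is
$y^{-1}+\varepsilon_i(y'^{-1}-y^{-1})$. In both expressions the coefficient of
$\varepsilon_i$ lies in the augmentation ideal, whose $M$-th power is zero. So $f$ is
given by a polynomial of degree less than $M$, which we may take to be multilinear.
Since $f$ is symmetric it has the form
\[ f(\varepsilon)=\sum_{j<M}u_j\binom{\varepsilon_1+\cdots+\varepsilon_M}{j}\,,
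\qquad u_j\in\F_p[G]\,. \]
As $p$ divides $\binom Mj$ for $0<j<M$, we get $f(1,\ldots,1)=f(0,\ldots,0)$. \eop

\pfof{theorem \ref{main2}} The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). We specialize the construction of block-symmetric
polymorphisms in \cite{BGWZ}. Let $L\ge n$ be a multiple of $|G|$, and divide
$\{1,\ldots,2L+1\}$ into a first block of size $L+1$ and a second block of size $L$.
Take $V=G^{2L+1}$ as the set of variables, so that $G^V$ is the group of all maps
$G^{2L+1}\to G$. Let $C\subset G^V$ consist of the maps induced by words whose
exponent sums add up to $1$. This is a coset, and it contains the projections
${\rm pr}_i$. Impose the constraint $(V,C)$. Moreover, impose equality between any
two variables which differ by a permutation of the coordinates within the blocks.

Let $a_1,\ldots,a_{2L+1}$ be rational numbers with sum $1$ which are constant on each
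block. Give $C$ the weight $\sum a_i\delta_{{\rm pr}_i}$, and give the variable
$(g_1,\ldots,g_{2L+1})$ the weight $\sum a_i\delta_{g_i}$. Two variables joined by an
equality constraint have the same weight, which we also use for that constraint. This
is a basic relaxed solution. Taking all $a_i=1/(2L+1)$ we get a non-negative one.
Taking $a_i=1$ on the first block and $a_i=-1$ on the second we get an integral one,
whose support is contained in that of the former.

By (ii) the system has a solution. It is induced by a word $w$, and it is symmetric
within each block. Modulo the exponent of $G$, the exponent sums of $w$ therefore
have a common value $e$ on the first block and a common value $e'$ on the second.
From $(L+1)e+Le'\equiv1$ we get $e\equiv1$. Set all variables equal to $1$ except $n$
variables of the first block, and correct the exponent sums by powers which are
trivial on $G$. The result is a symmetric sum word in $n$ variables.

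(iii)$\Rightarrow$(iv). Only the nilpotency has to be proved. If $G$ is not nilpotent
then it has a section $A$ as in (\ref{schmidt}), and some sum word $w$ in $p$
variables is symmetric on $A$. By the multiplication rule of $A$ there are constants
$c_i\in\F$ such that
\[ w\bigl((a_1,\zeta),\ldots,(a_p,\zeta)\bigr)=\Bigl(\sum_ic_ia_i\,,\;\zeta^p\Bigr)\,. \]
By symmetry all $c_i$ are equal, so the first coordinate vanishes if all $a_i=1$. But
the value of $w$ is then $(1,\zeta)^p$, whose first coordinate is
$(\zeta^p-1)/(\zeta-1)\ne0$. This is a contradiction.

(iv)$\Rightarrow$(i). By the reduction in section 2 we may assume that $G$ is a
$p$-group of order $M>1$. Let an integral basic relaxed solution be given. Choose
$N\equiv1$ mod $M$ such that $N\ge M|G|$ and $N\ge M|C|$ for all constraints. Then
each of the given weights is {\em represented} by an $N$-tuple, in the sense that the
multiplicities of the entries are congruent to the values of the weight modulo $M$.
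Indeed, take the least non-negative residues as multiplicities, and increase one of
them by a suitable multiple of $M$.

By lemma \ref{sym} there is a sum word $s$ in $N$ variables which is symmetric on
$G$. For a variable $v$ represent $\mu_v$ by $(g_1,\ldots,g_N)$, and use lemma
\ref{mean} to define $x_v\in G$ by
\begin{equation}\label{round}
s(x_v^{-1}g_1,\ldots,x_v^{-1}g_N)=1\,.
\end{equation}
By lemma \ref{period} the element $x_v$ does not depend on the representing tuple.

Now let $(X,C)$ be a constraint, and represent $\mu_C$ by $(c_1,\ldots,c_N)\in C^N$.
Lemma \ref{mean}, applied to the coset $C$, provides $b\in C$ with
$s(b^{-1}c_1,\ldots,b^{-1}c_N)=1$. For $v\in X$ the $v$-th coordinates of the $c_i$
represent $\mu_v$. So the $v$-th coordinate of this equation is of the form
(\ref{round}), and $b_v=x_v$. Thus $x|_X=b\in C$, and $x$ is a solution. \eop

\pfof{corollary \ref{expl}} (1) We use Lazard's inversion of the Hausdorff formula
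\cite{La}. It provides a sum word $x+y=xy[x,y]^{-1/2}\cdots$, with $p$-integral
exponents, which defines an abelian group law on every finite $p$-group of class less
than $p$. On $G$ the exponents may be replaced by integers. Commutativity and
associativity involve at most three elements, so they hold on all of $G$. Hence
$x_1+\cdots+x_p$ is a cyclic sum word.

(2) Let $F$ be free on $x_1,\ldots,x_p$, let $\tau$ permute the generators
cyclically, and let $\sigma\in F$ be a sum word which is cyclic on $G$. Then
$w=\tau(\sigma)\sigma^{-1}$ lies in $F'$ and is a law of $G$.

Let $\partial_i\colon F\to\Z[F/F']\subset\Z[[X_1,\ldots,X_p]]$ be the abelianized Fox
derivatives \cite{Fox}, where $x_i$ is mapped to $1+X_i$. Writing $\bar u$ for the
image of $u\in F$ we have
\[ \partial_i(uv)=\partial_iu+\bar u\,\partial_iv\,,\qquad
\sum_i(\partial_iu)X_i=\bar u-1\,. \]
Define $\nu(u)\in\Z^p$ by letting $\nu_i(u)$ be the coefficient of
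$\prod_{j\ne i}X_j$ in $\partial_iu$. The map $\nu$ commutes with $\tau$, is additive
on $F'$, and vanishes on $F''\gamma_{p+1}(F)$. The two formulas above give
\[ \nu(w)=(\tau-1)\,\nu(\sigma)\,,\qquad\sum_i\nu_i(\sigma)=1\,. \]
Identify $\Z^p$ with the group ring of $\langle\tau\rangle$. Then $\nu(\sigma)$ is a
unit in the local ring $\Z_{(p)}[\langle\tau\rangle]$. So the elements
$\nu(\tau^iw)$ generate a subgroup of index prime to $p$ in the augmentation ideal.
Consequently $G$ has a law $u\in F'$ with $\nu(u)=d(e_1-e_2)$ and $p\nmid d$, where
$e_1,\ldots,e_p$ is the standard basis of $\Z^p$.

The abelian group $B=F'/F''\gamma_{p+1}(F)$ is generated by the left-normed
commutators of weight at most $p$ in the $x_i$. Let $\theta_i$ be the endomorphism
which sends $x_i$ to $1$ and fixes the other generators. The operator
$\Theta=\prod_i(1-\theta_i)$ on $B$ preserves the image of the laws of $G$. It kills
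each commutator in which some generator is missing, and so does $\nu$. It fixes the
remaining ones, which are the commutators $c_{ij}=[x_i,x_j,\ldots]$ in which the
other $p-2$ generators follow in any order. Thus $\nu\Theta=\nu$.

The Jacobi identity gives $c_{ij}+c_{jk}=c_{ik}$, and we have
$\nu(c_{ij})=\pm(e_i-e_j)$. So the $c_{1j}$ generate the image of $\Theta$, and $\nu$
is injective on this image. It follows that $\Theta u=\pm d\,c_{12}$. Hence
$[g_1,\ldots,g_p]^d\in G''\gamma_{p+1}(G)$ for all $g_i\in G$. Since $p\nmid d$, the
terms $\gamma_p$ and $\gamma_{p+1}$ of $G/G''$ coincide, so they are trivial.

(3) For metabelian groups this follows from (1) and (2). If $p\le3$ and the
conditions hold, then (2) gives
$\gamma_p(G)\subset G''\subset\gamma_4(G)\subset\gamma_{p+1}(G)$, whence
$\gamma_p(G)=1$. The converse is again (1). \eop

\end{document}
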